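\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\epsilon}
\newcommand{\noi}{\noindent}
\newcommand{\dash}{\medskip\noindent --\ }

\title{On doubly transitive codes of high rate over the binary symmetric channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that doubly transitive binary linear codes, and in particular extended BCH codes, approach the capacity of the binary symmetric channel as their rate approaches $1$. Any family of such codes of rate $R$ has vanishing bit error probability under MAP decoding on $\mathrm{BSC}(p)$ provided $1-R>\big(1+O(\log^{-1/5}\frac1p)\big)\,h(p)$. Shannon's converse requires $1-R\ge h(p)$, while the bound previously known for such codes required $1-R=\Omega(\sqrt p)$. The result extends to all binary symmetric-output channels. It also shows that at high rates the Shannon entropy of these codes grows under noise essentially as fast as that of a random code.

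The main tool is a reverse Poincar\'e inequality for the MAP decoding function, valid at all rates.
\end{abstract}

\section{Introduction}

We consider the behavior of doubly transitive binary linear codes on the binary symmetric channel (BSC).

We begin with the terms. A linear code $C\subseteq\{0,1\}^n$ has rate $\frac1n\dim C$. It is \emph{doubly transitive} if any ordered pair of distinct coordinates can be taken to any other such pair by a permutation preserving $C$. Reed--Muller codes and extended primitive BCH codes are doubly transitive, and both families contain codes of every limiting rate. We write $h$ for the binary entropy function, in bits. A \emph{family of rate $R$} is a sequence of codes $C_n$ whose lengths $n$ tend to infinity and whose rates tend to $R$.

\begin{definition}
Let a uniformly random codeword of $C$ be sent over a memoryless channel $W$. Let $P_b(C,W)$ be the probability that the most likely value of a coordinate, given the whole output, is wrong, averaged over the coordinates. A family $\{C_n\}$ \emph{decodes errors on $W$} if $P_b(C_n,W)\to0$.
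\end{definition}

Doubly transitive codes achieve capacity on the erasure channel \cite{KKMPSU}. Samorodnitsky \cite{S22} calls codes with this property pseudorandom. He shows that, for integer $q\ge2$ and in a range of noise parameters, their $q$-th R\'enyi entropy grows over the BSC as fast as that of a random code. The corresponding statement for $q=1$ would say that doubly transitive codes achieve capacity on the BSC. This is known for Reed--Muller codes \cite{RP,AS}, and for other codes containing many copies of shorter codes of almost the same rate \cite{PR}. These proofs rely on such nesting, which is not available for BCH codes.

From symmetry alone, the best published result we know comes from the weight distribution bounds of \cite{HSS,S20} and the union bound. It gives decoding on $\mathrm{BSC}(p)$ when
\begin{equation}\label{old}
2\sqrt{p(1-p)}~<~2^{1-R}-1 .
\end{equation}
(It is improved in \cite{KH} for codes of linear minimum distance, which BCH and Reed--Muller codes of positive rate do not have.) As $R\to1$, condition (\ref{old}) allows a fraction $p\approx0.12\,(1-R)^2$ of errors. A random code corrects a fraction $p\approx(1-R)/\log_2\frac1{1-R}$. We close this gap, including the leading constant.

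\begin{theorem}\label{main}
There is an absolute constant $K$ such that any family of doubly transitive binary linear codes of rate $R$ decodes errors on $\mathrm{BSC}(p)$, $0<p<\frac12$, whenever
\begin{equation}\label{new}
R~<~1-\Big(1+\frac{K}{\ln^{1/5}(1/p)}\Big)\cdot h(p).
\end{equation}
\end{theorem}

\noi We make three comments.

\dash No family of rate $R>1-h(p)$ decodes errors on $\mathrm{BSC}(p)$. Hence the ratio between the decoding threshold of a doubly transitive family and the Shannon limit tends to $1$ as $R\to1$, uniformly over all such families.

\dash The theorem falls short of showing that these codes achieve capacity at a \emph{fixed} rate, and we do not resolve that question. The constant $K$ is large, so (\ref{new}) improves on (\ref{old}) only for rates close to $1$.

\dash The proof uses a compactness argument and gives no rate of decay for $P_b$. In particular, unlike the union bound, it says nothing about the block error probability.

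\medskip\noi{\it Other channels, and the growth of Shannon entropy}

\begin{corollary}\label{bms}
Let $R$ and $p$ satisfy (\ref{new}). Then any doubly transitive family of rate $R$ decodes errors on every binary-input memoryless symmetric channel of capacity greater than $1-h(p)$.
\end{corollary}

If $X$ is uniform on a code of rate $R$ and $Z$ is the noise of $\mathrm{BSC}(p)$, then $\frac1nH(X\oplus Z)\le R+\min\{h(p),1-R\}$. The next claim is the case $q=1$ of the entropy growth studied in \cite{S22}, for doubly transitive codes of high rate.

\begin{corollary}\label{ent}
For any $\delta>0$ there is $R_0<1$ such that for any doubly transitive family of rate $R_0<R<1$, and any $0<p\le\frac12$,
\[
\liminf_{n\to\infty}\frac1nH(X\oplus Z)~\ge~R+(1-\delta)\cdot\min\{h(p),\,1-R\}.
\]
\end{corollary}

\medskip\noi{\it Absence of an error floor}

\medskip
The method also shows, at every rate, that the limiting bit error probability leaves zero by a jump.

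\begin{proposition}\label{floor}
Let $0<p<\frac12$. If a doubly transitive family satisfies $\limsup_n P_b(C_n,\mathrm{BSC}(p))<\frac p2\,e^{-18/p^2}$, then it decodes errors on $\mathrm{BSC}(p')$ for all $p'<p$.
\end{proposition}

\medskip\noi{\it The method}

\medskip
As in \cite{KKMPSU,RP}, an area theorem reduces the problem to showing that the estimate of one bit from the other outputs passes quickly from perfect to useless as $p$ grows. On the erasure channel this estimate is described by a monotone boolean function, and sharp threshold theorems apply. On the BSC it is neither monotone nor boolean.

For almost every $p$ the estimate is noise stable and has small influences. In the limit it is therefore a function of independent Gaussians, each a low-degree polynomial in the noise. This step is a limiting form of the decompositions of Kane \cite{Kane} and of De and Servedio \cite{DS}, and of the central limit theorems of \cite{dJ,NP}. We prove the version we need.

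We then bound the Gaussian gradient of the estimate from both sides. The estimates of the $n$ bits are essentially the partial derivatives of a single function. This forces a reverse Poincar\'e inequality (Proposition~\ref{reverse}), for roughly the reason that the average degree of a tree is bounded. In the other direction, linearity of the code and the logarithmic Sobolev inequality make the gradient large. Hence an imperfect estimate has large variance. Finally, for small $p$, double transitivity places this variance on high Fourier levels, and this makes the estimate deteriorate quickly.

\medskip
Section~\ref{setup} introduces the decoding function and the Gaussian limit. Section~\ref{grad} proves the two gradient bounds. Theorem~\ref{main} and Proposition~\ref{floor} are derived in Section~\ref{thr}. Two lemmas on polynomials, and the corollaries, are proved in Section~\ref{rest}.

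\section{The decoding function and its Gaussian limit}\label{setup}

\subsection*{The decoding function}

We write binary vectors multiplicatively, so that $C$ is a doubly transitive subgroup of $\{\pm1\}^n$. Entropies in the proofs are in nats. For $0<p<\frac12$ put
\[
\theta=1-2p,\qquad \sigma^2=1-\theta^2,\qquad L=\artanh\theta=\tfrac12\ln\tfrac{1-p}{p},\qquad v=\sigma^2/\theta^2 .
\]
The noise $Z$ has law $\mu(z)=\prod_i\frac{1+\theta z_i}2$. The products $\xi_A=\prod_{i\in A}\xi_i$, with $\xi_i=(z_i-\theta)/\sigma$, form an orthonormal basis of $L^2(\mu)$. We write $\hat f(A)$ for the coefficients of $f$ and $f^{=k}$ for its part of degree $k$. Let $\partial_if=\frac12(f|_{z_i=1}-f|_{z_i=-1})$, and let
\[
D_Af~=~\sigma^{|A|}\prod_{i\in A}\partial_i\,f~=~\sum_{B\supseteq A}\hat f(B)\,\xi_{B\setminus A}.
\]

Call $f$ \emph{even} if $f(zc)=f(z)$ for all $c\in C$. Call it \emph{$i$-odd} if it does not depend on $z_i$ and $f(zc)=c_if(z)$ for all $c\in C$. The conditional mean of the $i$-th transmitted bit given the other outputs is the $i$-odd function
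\[
m_i(z)~=~\frac{\sum_{c\in C}c_i\prod_{l\ne i}(1+\theta z_lc_l)}{\sum_{c\in C}\prod_{l\ne i}(1+\theta z_lc_l)} .
\]
By linearity we may assume that the all-ones word was sent, and evaluate $m_i$ at $Z$.

Given $z$, let $\langle\cdot\rangle$ and $\cov$ denote mean and covariance over $c\in C$ drawn with probability proportional to $\mu(zc)$. Then $\langle c_i\rangle=\frac{m_i+\theta z_i}{1+\theta z_im_i}$, and $\E\Psi(Z)=\E\langle\Psi(Zc)\rangle$ for every function $\Psi$. Let $u$ be $i$-odd, let $f$ be arbitrary, and take $\Psi=u\,(1+\theta z_im_i)(1-\langle c_i\rangle)f$. This gives
\begin{equation}\label{cov}
\E\big[u\,(1-m_i)(1-\theta Z_i)\,f\big]~=~\E\big[u\,(1+\theta Z_im_i)\,\cov(c_i,f(Zc))\big].
\end{equation}
The case $f=1$ is the Nishimori identity (see \cite{Nish}):
\begin{equation}\label{nish}
\E[u\,(1-m_i)]=0\qquad\text{for every $i$-odd }u .
\end{equation}

Let $F(z)=\ln\sum_{c\in C}\mu(zc)$. Then $\partial_iF=g_i$, where $g_i=\artanh(\theta m_i)\in[-L,L]$. Write $m=m_1$ and $g=g_1$, and let
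\[
j~=~\frac{\sigma^2m^2}{1-\theta^2m^2}~=~\frac{\sinh^2g}{\sinh^2L}~\in~[0,1].
\]
We will follow four functions of $p$:
\[
M=\E m^2,\qquad b=\E g=\E[mg],\qquad J=\E j,\qquad I=J/\sigma^2 .
\]
Note that $P_b\le(1-M)/2$. Since $j\le m^2\le mg/\theta$, we also have $J\le b/\theta$.

For $p<p'$, the noise at level $p'$ is $Z'=ZW$, with $W$ an independent noise vector. Using primes for objects at level $p'$, and putting $a=v(p)/v(p')$, we have
\begin{equation}\label{couple}
\E[\xi'_A\mid Z]=a^{|A|/2}\xi_A,\qquad \E[\xi_A\mid Z']=a^{|A|/2}\xi'_A .
\end{equation}
When a random codeword is sent, $m'$ is the conditional expectation of $m$ given the noisier outputs. Hence for every even, convex and differentiable $\phi$,
\begin{equation}\label{breg}
\E\phi(m)-\E\phi(m')~=~\E\big[\phi(m)-\phi(m')-\phi'(m')(m-m')\big]~\ge~0 .
\end{equation}
Both sides are unchanged if we assume that the all-ones word was sent. The functions $x\artanh(\theta x)$ and $x^2/(1-\theta^2x^2)$ are convex in $x$ and increasing in $\theta$. So $M$, $b$ and $I$ are non-increasing in $p$. In particular
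\begin{equation}\label{Jmon}
J(t)\le (t/s)\,J(s)\qquad\text{for } s\le t .
\end{equation}

The entropy of the coset $ZC$ is $-\E F$, and $\frac{d}{d\theta}\E F=\sum_i\E\,\partial_iF=nb$. This gives the area theorem (cf.\ \cite{RU}):
\begin{equation}\label{area}
\frac1nH(ZC)=\int_0^p2b(t)\,dt,\qquad\qquad \Big(1-\frac{\dim C}{n}\Big)\ln2=\int_0^{1/2}2b(t)\,dt .
\end{equation}

\begin{lemma}\label{fisher}
If $f$ is even and $\sum_iy_i=0$, then $\big|\E[f\sum_iy_i\xi_i]\big|\le\sqrt{2J}\,\|y\|\,\|f\|$.
\end{lemma}

\begin{proof}
Let $\bar\xi_i=\E[\xi_i\mid ZC]=\sigma Z_im_i/(1+\theta Z_im_i)$. By (\ref{nish}),
\[
\E\bar\xi_i^2=\E[\bar\xi_i\xi_i]=\sigma^2\,\E\frac{m}{1-\theta^2m^2}=J .
\]
By double transitivity, all off-diagonal entries of the Gram matrix of the $\bar\xi_i$ equal some number $\alpha$. Positivity gives $\alpha\ge-J/(n-1)$. So $\|\sum y_i\bar\xi_i\|^2=(J-\alpha)\|y\|^2\le2J\|y\|^2$. As $f$ is even, we may replace $\xi_i$ by $\bar\xi_i$ and apply Cauchy--Schwarz.
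\end{proof}

From now on we fix a doubly transitive family of rate $R$ and a non-principal ultrafilter on its set of lengths. \emph{All limits in $n$ are taken along this ultrafilter.} We keep the letters $M,b,I,J$ for the limiting functions. The functions $b$ at finite $n$ are monotone and lie between $0$ and $L(p)$, so (\ref{area}) passes to the limit. Call $p$ \emph{regular} if $M$, $b$ and $I$ are differentiable at $p$. By monotonicity, almost every $p$ is regular.

\subsection*{The Gaussian limit}

Fix $p$. Consider sequences $f=(f_n)$ of functions bounded in $L^2(\mu)$, with inner product $\lim_n\E f_nf'_n$, modulo sequences of norm zero. They form a Hilbert space (an ultraproduct). Bounded sequences of tensors are treated in the same way. We usually suppress the index $n$.

We identify a homogeneous polynomial $f$ of degree $d\ge1$ with the symmetric tensor whose entry at distinct indices $i_1,\dots,i_d$ is $\hat f(\{i_1,\dots,i_d\})/\sqrt{d!}$, and whose other entries vanish. The $d$ index positions are called \emph{slots}. Grouping them into $r$ and $d-r$ slots, $0<r<d$, turns the tensor into a matrix, called a \emph{flattening}.

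\begin{definition}
A bounded sequence $f$ of homogeneous polynomials of degree $d\ge1$ is \emph{diffuse} if $\max_i\sum_{A\ni i}\hat f(A)^2\to0$. It is \emph{primitive} if, in addition, the operator norms of all its flattenings tend to $0$.
\end{definition}

Let $\cT$ be the closed span of the constants and the diffuse sequences. Let $\cP_d$ be the closed subspace of primitives of degree $d$, and let $\cP=\bigoplus_d\cP_d$. Define
\[
f\diamond f'=\sum_{A\cap B=\emptyset}\hat f(A)\hat f'(B)\,\xi_{A\cup B},\qquad D_\gamma f=\sum_A\hat\gamma(A)D_Af .
\]
Thus $D_\gamma$ is the adjoint of $f\mapsto\gamma\diamond f$. For diffuse $f_1,\dots,f_k$ of degrees $d_1,\dots,d_k$ adding up to $d$, the tensor of $f_1\diamond\dots\diamond f_k$ is
\begin{equation}\label{diamond}
\sqrt{\frac{d_1!\cdots d_k!}{d!}}\ \sum_{(B_1,\dots,B_k)}f_1^{B_1}\otimes\dots\otimes f_k^{B_k}.
\end{equation}
The sum is over ordered partitions of the slots with $|B_i|=d_i$, and $f^B$ denotes $f$ placed on the slots in $B$. Entries of (\ref{diamond}) with a repeated index have vanishing total weight, by diffuseness.

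We need one estimate for such products. Let tensors $\gamma,\gamma'$ occupy intersecting sets of slots $B,B'$, and let $U,U'$ occupy the respective complements. Let $\gamma*\gamma'$ be the contraction of $\gamma$ and $\gamma'$ over $B\cap B'$. Contracting $U$ with $U'$ over their common slots gives a tensor of norm at most $\|U\|\|U'\|$. Therefore
\begin{equation}\label{contract}
|\langle\gamma\otimes U,\gamma'\otimes U'\rangle|~\le~\|\gamma*\gamma'\|\,\|U\|\,\|U'\| .
\end{equation}
If $B=B'$, then $\gamma*\gamma'=\langle\gamma,\gamma'\rangle$. If $B\ne B'$, then $\|\gamma*\gamma'\|$ is at most the operator norm of a flattening of one factor times the norm of the other. So in this case it tends to $0$ for primitives. In particular, tensor products of primitives over two different partitions of the slots are orthogonal in the limit.

Let $\{G(\gamma)\}_{\gamma\in\cP}$ be centered jointly Gaussian variables with $\E\,G(\gamma)G(\gamma')=\langle\gamma,\gamma'\rangle$. For Wick products and calculus on Gaussian space see \cite{Janson}.

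\begin{lemma}\label{gauss}
The map sending $\gamma_1\diamond\dots\diamond\gamma_k$, for primitives $\gamma_i$, to the Wick product of $G(\gamma_1),\dots,G(\gamma_k)$ extends to a unitary map from $\cT$ onto $L^2$ of the Gaussian space. It takes $D_\gamma$ to the derivative in direction $\gamma$. The moments of a primitive converge to those of its image. If $u^1,\dots,u^r\in\cT$ and $\phi$ is Lipschitz, then $\phi(u^1,\dots,u^r)$ lies in $\cT$ and is mapped to $\phi$ of the images. In particular, $(u^1,\dots,u^r)$ converges in distribution to its image.
\end{lemma}

We identify elements of $\cT$ with their images. Let $\nabla u$ be the Gaussian gradient of $u$. It takes values in $\cP$, and we write $\nabla_du$ for its component in $\cP_d$. On Wick products, and hence in general,
\[
\cE(u):=\sum_kk\,\|u^{=k}\|^2~=~\sum_dd\cdot\E|\nabla_du|^2~\ge~\E|\nabla u|^2 .
\]
Here $u^{=k}$ still refers to the degree in the variables $\xi_i$. We will use the chain rule, Gaussian integration by parts, and the inequalities of Gross \cite{Gross} and Pisier \cite{Pisier}:
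\begin{equation}\label{lsi}
\Ent(u^2)\le2\,\E|\nabla u|^2,\qquad\qquad\E|u-\E u|\le2\,\E|\nabla u| ,
\end{equation}
where $\Ent(f)=\E f\ln f-\E f\ln\E f$.

For a sequence of coordinates $i=(i_n)$, let $\cO_i$ be the closed subspace of elements of $\cT$ represented by $i$-odd functions. Call a sequence $u$ \emph{smooth} if $\|u_n^{=k}\|\le K_0\rho^k$ for all $n$ and $k$, with some $K_0$ and some $\rho<1$.

\begin{lemma}\label{odd}
If $u\in\cT$ is represented by a smooth sequence of $i$-odd functions, then so is $D_\gamma u$, for every primitive $\gamma$.
\end{lemma}

Lemmas \ref{gauss} and \ref{odd} are proved in Section~\ref{rest}.

\section{Two bounds on the gradient}\label{grad}

Throughout this section $p$ is regular. By transitivity, whatever we prove for $m=m_1$ holds for $m_i$, for any sequence of coordinates $i$.

\begin{lemma}\label{sob}
We have $m\in\cT$, $\cE(m)<\infty$, and $D_\gamma m\in\cO_1$ for every primitive $\gamma$.
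\end{lemma}

\begin{proof}
For $p'>p$ let $\tilde m(z)=\E_W\,m'(zW)$. This function is $1$-odd, and it is smooth by (\ref{couple}). It is invariant under the stabilizer of the first coordinate, which is transitive on the other coordinates. Hence its homogeneous parts are diffuse, and $\tilde m\in\cT$.

At finite $n$, by (\ref{breg}), (\ref{couple}) and orthogonality,
\[
M(p)-M(p')~=~\E(m-m')^2~=~\|m-\tilde m\|^2+\sum_k(1-a^k)\,\|(m')^{=k}\|^2 .
\]
Since $k\ln(1/a)\,a^k\le1-a^k$, the last sum is at least $\ln(1/a)\sum_kk\|\tilde m^{=k}\|^2$. Take the limit in $n$, and then let $p'\downarrow p$. As $p$ is regular, $\tilde m\to m$ and $\cE(\tilde m)$ stays bounded. So $m\in\cT$, $\cE(m)<\infty$, and $D_\gamma\tilde m\to D_\gamma m$ weakly. By Lemma~\ref{odd}, $D_\gamma\tilde m\in\cO_1$, and $\cO_1$ is weakly closed.
\end{proof}

Let $H_i=\bigoplus_d\big(\cP_d\ominus\{\gamma\in\cP_d:D_\gamma m_i=0\}\big)$. This space is separable, and $m_i$ and $g_i$ are functions of the Gaussians $G(\gamma)$ with $\gamma\in H_i$. A sequence $\pi$ of automorphisms of the codes acts unitarily on $\cT$ and takes $H_i$ to $H_{\pi(i)}$. We show next that different bits use independent Gaussians.

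\begin{lemma}\label{private}
If $i_n\ne l_n$ for all $n$, then $H_i\perp H_l$. Moreover, $D_{\gamma_0}m=0$ for $\gamma_0=n^{-1/2}\sum_l\xi_l$.
\end{lemma}

\begin{proof}
Let $\kappa_{il}=\cov(c_i,c_l)$. For $i\ne l$, let $\kappa'$ be the covariance of $c_i$ and $c_l$ when the factors at $i$ and $l$ are omitted from the weights $\mu(zc)$. Direct computation gives $|\partial_lm_i|\ge\theta|\kappa'|$ and $|\kappa_{il}|\le\sigma^4(1-\theta)^{-4}|\kappa'|$. Since $m\in\cT$, we have $\max_l\|\partial_lm\|\to0$. Hence $\E\|\kappa\|_{\rm op}^2\le\sum_{i,l}\E\kappa_{il}^2=o(n^2)$.

For a primitive $\gamma$ put $r_l=\cov(c_l,\gamma(Zc))$. Then $\sum_lr_l^2\le\|\kappa\|_{\rm op}\langle\gamma(Zc)^2\rangle$, and so
\[
\sum_l\E r_l^2~\le~\big(\E\|\kappa\|_{\rm op}^2\big)^{1/2}\big(\E\gamma^4\big)^{1/2}~=~o(n).
\]
List $\gamma_0$ and an orthonormal basis of $H_1$ consisting of primitives as $\gamma_0,\gamma_1,\dots$, and let $r_l^{(k)}$ correspond to $\gamma_k$. Choose $l=l_n\ne1$ minimizing $\sum_k2^{-k}\min\{1,\|r_l^{(k)}\|^2\}$. Then $\|r_l^{(k)}\|\to0$ for every $k$.

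Let $\gamma$ be in the list, and let $u\in\cO_l$. Apply (\ref{cov}) at $l$ with $f=\gamma$. The right side tends to $0$. Since $\gamma$ is diffuse, the left side is $\sigma^2\E[u(1-m_l)\gamma]+o(1)$. Thus $\E[u(1-m_l)G(\gamma)]=0$.

Take $u=D_\gamma\tilde m_l$, with $\tilde m_l$ as in the previous proof. By Lemma~\ref{odd}, both $u$ and $D_\gamma u$ lie in $\cO_l$. Integrating by parts and using (\ref{nish}),
\[
0~=~\E[(D_\gamma u)(1-m_l)]-\E[u\,D_\gamma m_l]~=~-\E[D_\gamma\tilde m_l\cdot D_\gamma m_l].
\]
Letting $p'\downarrow p$ gives $D_\gamma m_l=0$.

So $H_1\perp H_l$ for this $l$, and the first claim follows by double transitivity. Also $D_{\gamma_0}m_l=0$. The second claim follows because $\gamma_0$ is invariant under permutations.
\end{proof}

\subsection*{The upper bound}

\begin{proposition}\label{reverse}
$\E|\nabla g|^2\le4\Var g$.
\end{proposition}

\begin{proof}
Fix $d\ge1$, and let $\tau$ be the tensor of $g^{=d}$. It suffices to prove that $\E|\nabla g^{=d}|^2\le4\|\tau\|^2$.

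For a partition $\lambda$ of the $d$ slots into blocks, consider the closed span of tensor products of primitives from $H_1$ placed on these blocks. These spaces are mutually orthogonal. By Lemma~\ref{gauss} and (\ref{diamond}), $\tau=\sum_\lambda\tau_\lambda$, with $\tau_\lambda$ in the space of $\lambda$. The partitions with $k$ blocks account for the Wick products of $k$ Gaussians. Hence
\begin{equation}\label{count}
\E|\nabla g^{=d}|^2~=~\sum_\lambda|\lambda|\,\|\tau_\lambda\|^2 ,
\end{equation}
where $|\lambda|$ is the number of blocks.

For each $i$ choose an automorphism $\pi_i$ with $\pi_i(1)=i$. Since $g_i=\partial_iF$, a multiple $T$ of the tensor of $F^{=d+1}$ has the following property: fixing the index in any one of its $d+1$ slots to be $i$ gives $\pi_i\tau$.

For a slot $\alpha$ and a partition $\lambda$ of the other $d$ slots, let $T_{\alpha,\lambda}$ be the tensor which gives $\pi_i\tau_\lambda$ when the index in slot $\alpha$ is fixed to be $i$. We divide inner products of $(d+1)$-tensors by $n$. Then, in the limit,
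\[
\|T\|^2=\|\tau\|^2,\qquad\langle T,T_{\alpha,\lambda}\rangle=\|T_{\alpha,\lambda}\|^2=\|\tau_\lambda\|^2 .
\]
Clearly $T_{\alpha,\lambda}\perp T_{\alpha,\lambda'}$ for $\lambda\ne\lambda'$. We claim the following.

\begin{quote}
$(*)$ Let $\alpha\ne\beta$. Suppose that some blocks $B\in\lambda$ and $B'\in\lambda'$ intersect, with $\beta\notin B$ and $\alpha\notin B'$. Then $T_{\alpha,\lambda}\perp T_{\beta,\lambda'}$.
\end{quote}

By linearity and continuity we may replace $\tau_\lambda$ and $\tau_{\lambda'}$ by single products $\gamma^B\otimes U$ and $\gamma'^{B'}\otimes U'$. Here $\gamma,\gamma'$ are unit primitives in $H_1$, and $U,U'$ are products of unit primitives. Slot $\beta$ belongs to $U$, and slot $\alpha$ to $U'$. Let $U_{il}$ be $\pi_iU$ with the index in slot $\beta$ fixed to $l$. Let $U'_{li}$ be $\pi_lU'$ with the index in slot $\alpha$ fixed to $i$. By (\ref{contract}), the inner product is at most
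\[
\frac1n\sum_{i,l}\|\pi_i\gamma*\pi_l\gamma'\|\,\|U_{il}\|\,\|U'_{li}\|
\]
in absolute value. The terms with $i=l$ contribute $o(1)$, since $U$ and $U'$ have diffuse factors. Further, $\max_{i\ne l}\|\pi_i\gamma*\pi_l\gamma'\|\to0$. If $B\ne B'$ this follows from primitivity. If $B=B'$ it is Lemma~\ref{private}, applied to a maximizing sequence of pairs. Finally, $\frac1n\sum_{i,l}\|U_{il}\|\|U'_{li}\|\le\|U\|\|U'\|$ by Cauchy--Schwarz. This proves $(*)$.

In every partition mark two largest blocks (or the only block), and call the other blocks \emph{small}. For a slot $\omega$ and an integer $r\ge0$, let $\mathcal F_{\omega,r}$ be the set of pairs $(\alpha,\lambda)$ such that $\omega$ lies in a small block of $\lambda$ whose size is in $[2^r,2^{r+1})$. We claim that the tensors $T_{\alpha,\lambda}$, $(\alpha,\lambda)\in\mathcal F_{\omega,r}$, are pairwise orthogonal.

Take two distinct pairs $(\alpha,\lambda)$ and $(\beta,\lambda')$ in $\mathcal F_{\omega,r}$, and suppose that their tensors are not orthogonal. Then $\alpha\ne\beta$. Let $S\in\lambda$ and $S'\in\lambda'$ be the blocks containing $\omega$. By $(*)$, either $\beta\in S$ or $\alpha\in S'$. Say $\beta\in S$. By $(*)$ again, a block of $\lambda'$ not containing $\alpha$ misses every block of $\lambda$ other than $S$, so it is contained in $S$. Among $S'$ and the two marked blocks of $\lambda'$, at least two do not contain $\alpha$, and each has size at least $|S'|$. Hence $|S|\ge2|S'|\ge2^{r+1}$, a contradiction.

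By Bessel's inequality, $\sum_{(\alpha,\lambda)\in\mathcal F_{\omega,r}}\|\tau_\lambda\|^2\le\|\tau\|^2$. Multiply by $2^{-r}$ and sum over all $r$ and all $d+1$ slots $\omega$. Each small block of each pair $(\alpha,\lambda)$ receives total weight at least $1$. There are $d+1$ choices of $\alpha$, and so
\[
(d+1)\sum_\lambda\max\{|\lambda|-2,0\}\,\|\tau_\lambda\|^2~\le~2(d+1)\,\|\tau\|^2 .
\]
Together with (\ref{count}), this completes the proof.
\end{proof}

It follows that $g$ cannot differ from its maximal value only on a rare event.

\begin{lemma}\label{rare}
Suppose that $M(p)<1$, and let $u=L-g$. If an event $A$ in the Gaussian space satisfies $\E[u^2;A]\ge\eta\,\E u^2$, then $\Pr(A)\ge e^{-9/\eta}$.
\end{lemma}

\begin{proof}
As $M<1$, we have $\E u^2>0$. By (\ref{lsi}) and Proposition~\ref{reverse}, $\Ent(u^2)\le8\,\E u^2$. So the measure with density $u^2/\E u^2$ has relative entropy at most $8$. By data processing, this relative entropy is at least $\eta\ln\frac1{\Pr(A)}-\ln2$.
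\end{proof}

\subsection*{The lower bound}

Let $\Lambda=\artanh m\in[-\infty,\infty]$. Let $\phi$ be an odd Lipschitz function, and let $\gamma$ be primitive. By Lemma~\ref{sob}, both $\phi(m)$ and $\phi(m)\min\{(D_\gamma m)^2,N\}$ lie in $\cO_1$. Apply (\ref{nish}), let $N\to\infty$, and sum over a basis of $H_1$. We obtain
\[
\E[(1-m)\,\phi(m)\,Q]=0\qquad\text{for }Q=1\text{ and for }Q=|\nabla m|^2 .
\]
In other words, the measure $(1-x)\,\E[Q;\,m\in dx]$ is symmetric about $0$. Since $\frac{1-m}{1+m}=e^{-2\Lambda}$, for every bounded measurable $\phi$ of compact support we get
\begin{equation}\label{mirror}
\E\big[e^{-2\Lambda}\phi(\Lambda)\,Q\big]=\E\big[\phi(-\Lambda)\,Q\big]\qquad\text{for }Q=1\text{ and for }Q=|\nabla\Lambda|^2 .
\end{equation}

\begin{lemma}\label{lower}
For $r\in\{0,1\}$,
\[
\theta^2\,\E\big[mg\,(1-j)^2\cosh^{2r}g\big]~\le~16\,\E\big[|\nabla g|^2\cosh^{2r}g\big].
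\]
\end{lemma}

\begin{proof}
Let $\chi$ be an even, piecewise smooth, Lipschitz function of compact support. Then $f=e^{-\Lambda}\chi(\Lambda)$ is a Lipschitz function of $m$. By (\ref{mirror}),
\[
\Ent(f^2)=2\,\E[\Lambda\chi^2]+\Ent(\chi^2),\qquad\E|\nabla f|^2=\E\big[(\chi+\chi')^2|\nabla\Lambda|^2\big].
\]
Also $\E[\Lambda\chi^2]=\E[m\Lambda\chi^2]$ by (\ref{nish}), and $m\Lambda\ge mg$. So (\ref{lsi}) gives
\[
\E[mg\,\chi^2]~\le~\E\big[(\chi+\chi')^2|\nabla\Lambda|^2\big].
\]
As a function of $\Lambda$, $g$ has derivative
\[
\dot g~=~\theta(1-j)~=~\frac{\sinh2L}{\cosh2L+\cosh2\Lambda},
\]
and $|\ddot g|\le2\dot g$. Hence $\chi_0=\dot g\cosh^rg$ is even, vanishes at infinity, and satisfies $|\chi_0'|\le3\chi_0$. Take $\chi=\max\{\chi_0-\delta,0\}$, so that $|\chi+\chi'|\le4\chi_0$, and let $\delta\to0$.
\end{proof}

Combining the case $r=0$ with Proposition~\ref{reverse}, we get
\begin{equation}\label{key}
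\theta^2\,\E\big[mg\,(1-j)^2\big]~\le~64\,\Var g .
\end{equation}

\section{Proofs of Theorem~\ref{main} and Proposition~\ref{floor}}\label{thr}

The constants in $O(\cdot)$ and $\Omega(\cdot)$ below are absolute. We first relate the form $\cE$ to the speed at which the estimate deteriorates.

\begin{lemma}\label{speed}
If $p$ is regular, then $-p\,b'(p)\ge\frac12\cE(g)$ and $-p\,I'(p)\ge\frac1{2\theta^2}\cE(\sinh g)$.
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be smooth functions on $[-1,1]$, with $\phi$ even, $\phi''>0$ and $\psi'^2\le\phi''$. Put $B(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)$. For $x,y$ sufficiently close, $B(x,y)\ge\frac14(\psi(x)-\psi(y))^2$. For all other pairs, $B(x,y)\ge\delta^2$ for some $\delta>0$. So $\zeta=\delta\exp(\sqrt{-1}\,\psi/\delta)$ satisfies $B(x,y)\ge\frac14|\zeta(x)-\zeta(y)|^2$ for all $x,y$.

Let $p'>p$. Since $m'$ is a function of $Z'$, (\ref{breg}) and (\ref{couple}) give
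\[
\E\phi(m)-\E\phi(m')~\ge~\tfrac14\,\E\Var\big(\zeta(m)\mid Z'\big)~=~\tfrac14\sum_k(1-a^k)\,\|\zeta(m)^{=k}\|^2 .
\]
Take the limit in $n$, divide by $p'-p$, and let $p'\downarrow p$. We have $\frac{1-a}{p'-p}\to\frac1{\theta p(1-p)}\ge\frac1p$. By Fatou's lemma, the lower limit of the left side is at least $\frac1{4p}\cE(\zeta(m))$. By the chain rule, this equals $\frac1{4p}\cE(\psi(m))$.

For the first claim take $\phi(x)=x\artanh(\theta x)$. Then $\phi''=2\theta(1-\theta^2x^2)^{-2}$, and we may take $\psi(m)=\sqrt2\,g$. For the second take $\phi(x)=x^2/(1-\theta^2x^2)$. Then $\phi''\ge2(1-\theta^2x^2)^{-3}$, and we may take $\psi(m)=\sqrt2\sinh(g)/\theta$. In both cases $\phi$ increases with $\theta$, so $b(p')$, respectively $I(p')$, is at most $\E\phi(m')$.
\end{proof}

The next lemma shows that $J$ becomes small soon after decoding fails.

\begin{lemma}\label{first}
Let $p$ be regular and smaller than a suitable absolute constant. If $M(p)<1$ and $J(p)\ge2e^{-L}$, then $-p\,I'(p)\ge\Omega(\sqrt L)\cdot I(p)$.
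\end{lemma}

\begin{proof}
We use two elementary facts. We have $j\le e^{-2(L-|g|)}$. Also, $mg\ge L/4$ whenever $|g|\ge L/2$.

Let $u=L-g$. On $\{u\le2\}$ we have $mg\ge L/4$ and $1-j\ge1-e^{-2u}\ge u/3$. So (\ref{key}) gives
\[
\E[u^2;u\le2]~\le~O(1/L)\cdot\Var g~\le~\tfrac12\,\E u^2 .
\]
By Lemma~\ref{rare}, $\Pr(u>2)\ge e^{-18}$. By (\ref{nish}), $\Pr(g\le2-L)\le e^{-2(L-2)}$. Hence $\Pr(|g|<L-2)\ge\Omega(1)$, and in particular
\begin{equation}\label{bulk}
\Pr(j\le1/4)\ge\Omega(1).
\end{equation}

Let $y=\sinh g/\sinh L$, so that $j=y^2$, and put $\Delta=\E|\nabla y|^2$. Lemma~\ref{lower} with $r=1$ gives $\E[mg\,(1-j)^2j]\le O(\Delta)$. If $j\ge e^{-L}$, then $|g|\ge L/2$. Therefore
\[
\E[j;\,j\le1/2]\le O(\Delta/L)+e^{-L},\qquad\Pr(1/4\le j\le1/2)\le O(\Delta/L).
\]
Let $f$ be the continuous function of $j$ which is $0$ for $j\le1/4$, is $1$ for $j\ge1/2$, and is linear in between. Then $|\nabla f|\le8|\nabla y|\cdot1_{\{1/4\le j\le1/2\}}$. By (\ref{bulk}), the second inequality in (\ref{lsi}), and Cauchy--Schwarz,
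\[
\Pr(j\ge1/2)~\le~\E f~\le~O(1)\cdot\E|f-\E f|~\le~O\big(\sqrt\Delta\cdot\sqrt{\Delta/L}\,\big).
\]
Altogether $J\le O(\Delta/\sqrt L)+e^{-L}$, and so $\Delta\ge\Omega(\sqrt L)\cdot J$. By Lemma~\ref{speed}, $-pI'\ge\frac{\sinh^2L}{2\theta^2}\,\Delta=\frac{\Delta}{2\sigma^2}$. The claim follows, since $I=J/\sigma^2$.
\end{proof}

Once $J$ is small, $b$ decays quickly.

\begin{lemma}\label{second}
Let $p\le1/4$ be regular, let $0<\e\le1$, and let $D\ge1$ be an integer. Put $s=p/(1+\e)$. If $J(s)\le(\e/8)^{D+2}$, then $-p\,b'(p)\ge2^{-11}D\,b(p)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{speed}, it suffices to show that $\Var g\ge b/512$ and that $\cE(g)\ge\frac D2\Var g$.

We start with the variance. We have $\theta\ge1/2$, and $J(p)\le1/32$ by (\ref{Jmon}). If $\Var g\ge\frac12\E g^2$, we are done, since $g^2\ge\theta\,mg$. Otherwise $\E g^2\le2b^2$. Using $\E j^2\le J$, we then get
\[
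\E[mg\,(1-j)^2]~\ge~b-2\,\E[|g|\,j]~\ge~b-2\sqrt{2J}\,b~\ge~b/2 ,
\]
and (\ref{key}) gives $\Var g\ge b/512$.

We pass to the Fourier weights $w_k=\|g^{=k}\|^2$. By Lemma~\ref{private}, $D_{\gamma_0}g=0$. By symmetry $g^{=1}$ is proportional to $\gamma_0$ in the limit, so $w_1=0$.

Fix $k\ge2$, and work for the moment at finite $n$. Let $a=v(s)/v(p)$. The ratio $v(t)/t$ increases from $4$ to $12$ on $(0,1/4]$, so $a\ge1/6$ and $1-a\ge\e/2$. Let $\tilde g(z)=\E_W\,g(zW)$, where $W$ takes noise level $s$ to level $p$. This function is $1$-odd, and its coefficients in the basis of level $s$ are $a^{|A|/2}\hat g(A)$.

For $B\subseteq\{2,\dots,n\}$ with $|B|=k-1$, define, at level $s$,
\[
f_B~=~z_1\prod_{i\in B}z_i\cdot D_B\tilde g .
\]
The operators $z_i\partial_i$ commute with multiplication of $z$ by a codeword, so $f_B$ is even. Moreover,
\[
\|f_B\|^2=\sum_{A\supseteq B}a^{|A|}\hat g(A)^2,\qquad\E[f_B\xi_l]=\theta(s)^ka^{k/2}\,\hat g(B\cup\{l\})\quad\text{for }l\notin B\cup\{1\}.
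\]
Let $y_B$ be the vector $(\hat g(B\cup\{l\}))_{l\notin B\cup\{1\}}$ with its mean subtracted from every entry, extended by zeros. Lemma~\ref{fisher} at level $s$ gives $4^{-k}a^k\|y_B\|^2\le2J(s)\|f_B\|^2$.

Now sum over $B$. On the left,
\[
\sum_B\|y_B\|^2~=~k\|g^{=k}\|^2-\tfrac n{n-k}\|D_{\gamma_0}g^{=k}\|^2~\to~kw_k .
\]
On the right, since $\binom d{k-1}a^{d-k+1}(1-a)^{k-1}\le1$,
\[
\sum_B\|f_B\|^2~=~\sum_{d\ge k-1}\binom d{k-1}a^d\|g^{=d}\|^2~\le~\Big(\frac a{1-a}\Big)^{k-1}\Var g .
\]
Hence $w_k\le6J(s)(8/\e)^k\Var g$. It follows that $\sum_{k=1}^Dw_k\le12J(s)(8/\e)^D\Var g\le\frac12\Var g$, and so $\cE(g)\ge\frac D2\Var g$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

By increasing $K$ we may assume that $p$ is smaller than any given absolute constant, since otherwise (\ref{new}) cannot hold. We show that (\ref{new}) implies $\E m^2\to1$, which suffices because $P_b\le(1-\E m^2)/2$. If this fails, choose the ultrafilter so that $M(p)<1$. Then $M(t)<1$ for all $t\ge p$. Put
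\[
L=L(p),\qquad\e=L^{-1/5},\qquad D=\lceil L^{1/5}\rceil,\qquad p_1=(1+\e)p,\qquad p_2=(1+\e)^2p .
\]
We will use the fact that a non-increasing function $f\ge0$ with $-tf'(t)\ge Nf(t)$ almost everywhere on $[t_0,t_1]$ satisfies $f(t_1)\le f(t_0)(t_0/t_1)^N$.

\medskip\noi\emph{Step 1: the interval $[p,p_1]$.} If $J(t)<2e^{-L(t)}$ somewhere on this interval, then $J(p_1)\le4e^{-L/2}$ by (\ref{Jmon}). Otherwise Lemma~\ref{first} applies almost everywhere on it, and $I(p_1)\le I(p)(1+\e)^{-\Omega(\sqrt L)}$. In both cases $J(p_1)\le\exp(-\Omega(L^{3/10}))$. By (\ref{Jmon}), since $L$ is large,
\[
J(s)\le(\e/8)^{D+2}\qquad\text{for all }s\in[p_1,4p].
\]

\noi\emph{Step 2: the interval $[p_2,4p]$.} Lemma~\ref{second} applies almost everywhere here, so $b(t)\le L\,(p_2/t)^{2^{-11}D}$. Consequently
\[
\int_{p_2}^{4p}b(t)\,dt=O(\e Lp),\qquad b(2p)\le L\,e^{-\Omega(L^{1/5})} .
\]

\noi\emph{Step 3: the interval $[4p,1/2]$.} For $s\in[2p,1/8]$ we have $J(s)\le2b(s)\le2b(2p)$, which is smaller than any given constant. Apply Lemma~\ref{second}, this time with the values $1$ and $2^{12}$ in place of $\e$ and $D$. It gives $b(t)\le b(4p)(4p/t)^2$ on $[4p,1/4]$. Since $b$ is non-increasing and $b(4p)\le1$,
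\[
\int_{4p}^{1/2}b(t)\,dt=O(p).
\]

Finally, on $[0,p_2]$ we use $2b(t)\le2L(t)=h'(t)\ln2$. Substituting the three integrals in (\ref{area}),
\[
1-R~\le~h(p_2)+O(\e Lp)~\le~(1+O(\e))\,h(p).
\]
Here we used $h(p_2)\le(1+\e)^2h(p)$ and $h(p)\ge Lp$. For a large enough $K$ this contradicts (\ref{new}). \qed

\subsection*{Proof of Proposition~\ref{floor}}

Suppose that the family does not decode errors on $\mathrm{BSC}(p')$ for some $p'<p$. Choose the ultrafilter so that $M(p')<1$. Work at a regular noise level $t$ with $\max\{p',p/2\}<t<p$. Then $M(t)<1$ and $\sigma^2\ge p$.

Let $u=L-g$. We have $\theta(1-m)\le u\le\theta(1-m)/\sigma^2$. By (\ref{nish}), the law of $m$ weighted by $1-m$ is symmetric, so $\E[(1-m)^2;m\le0]\ge\frac12\E(1-m)^2$. Therefore $\E[u^2;m\le0]\ge\frac{p^2}2\E u^2$. By Lemma~\ref{rare}, $\Pr(m\le0)\ge e^{-18/p^2}$ in the Gaussian space.

At finite $n$ the decoder errs on the first bit whenever $Z_1=-1$ and $m<\theta$, and these two events are independent. Hence $\lim P_b(C_n,\mathrm{BSC}(t))\ge\frac p2e^{-18/p^2}$. Since $P_b$ is non-decreasing in the noise level, this contradicts the assumption. \qed

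\section{Remaining proofs}\label{rest}

\subsection*{Proof of Lemma~\ref{gauss}}

\emph{Isometry.} Let $\gamma_i$ and $\gamma'_i$ be primitives. Expand $\langle\gamma_1\diamond\dots\diamond\gamma_k,\ \gamma'_1\diamond\dots\diamond\gamma'_{k'}\rangle$ by (\ref{diamond}). By (\ref{contract}), only pairs of equal unordered partitions contribute. The result is $0$ if $k\ne k'$, and is $\sum_{\rho\in S_k}\prod_i\langle\gamma_i,\gamma'_{\rho(i)}\rangle$ otherwise. This is the inner product of the corresponding Wick products.

\emph{Density.} Let $f$ be diffuse of degree $d$, and orthogonal to all $f_1\diamond f_2$ with $f_1,f_2$ diffuse of positive degrees adding up to $d$. We claim that $f$ is primitive. If not, some flattening has a top singular value which does not tend to $0$. Each of the two singular vectors is a bounded multiple of the contraction of $f$ with the other. So they are symmetric, vanish on repeated indices, and are diffuse. Their $\diamond$-product is not orthogonal to $f$, a contradiction. By induction on $d$, products of primitives span $\cT$.

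Thus the map is unitary, and $\gamma\,\diamond$ becomes the creation operator. Its adjoint $D_\gamma$ preserves diffuseness in positive degrees. So it becomes the annihilation operator, that is, the derivative in direction $\gamma$.

\emph{Products.} Let $\gamma$ be primitive of degree $d$, and let $f$ be a bounded sequence of homogeneous polynomials of fixed degree. We claim that
\begin{equation}\label{product}
\|\gamma f-\gamma\diamond f-D_\gamma f\|\to0 .
\end{equation}
We have $\xi_i^2=1+\nu\xi_i$, with $\nu=-2\theta/\sigma$. Hence $\xi_A\xi_B=\sum_{E\subseteq A\cap B}\nu^{|E|}\xi_{(A\triangle B)\cup E}$. Group the terms of $\gamma f$ by $|E|$ and by $r=|A\cap B|-|E|$. Up to a constant factor, symmetrization, and deletion of entries with repeated indices, each group has tensor
\[
(x,y,e)~\mapsto~\sum_w\gamma(x,w,e)\,f(y,w,e),
\]
where $w$ and $e$ are tuples of $r$ and $|E|$ indices. Its squared norm is at most $\sum_e\|\gamma(\cdot,\cdot,e)\|^2\|f(\cdot,\cdot,e)\|^2$. If $E\ne\emptyset$, this tends to $0$ by diffuseness. If $E=\emptyset$ and $0<r<d$, the norm tends to $0$ by primitivity. The two remaining groups are $\gamma\diamond f$ and $D_\gamma f$. This proves (\ref{product}).

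On Gaussian space, multiplication by $G(\gamma)$ is the sum of the creation and annihilation operators. So by (\ref{product}) and induction, any polynomial in primitives $\gamma_1,\dots,\gamma_r$ is mapped to the same polynomial in $G(\gamma_1),\dots,G(\gamma_r)$. In particular, all joint moments converge to Gaussian ones, and hence so does the joint distribution.

\emph{Lipschitz functions.} Suppose first that $u^1,\dots,u^r$ are polynomials in finitely many primitives. In the Gaussian space, $\phi(u^1,\dots,u^r)$ can be approximated in $L^2$ by a polynomial in the same Gaussians. By convergence of distributions and moments, this polynomial approximates the sequence $\phi(u_n^1,\dots,u_n^r)$ with the same limiting error. This proves the claim in this case. The general case follows by density, since $\phi$ is Lipschitz. \qed

\subsection*{Proof of Lemma~\ref{odd}}

Let $d$ be the degree of $\gamma$, and define
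\[
\Gamma u~=~\theta^{-d}\sum_{|A|=d}\hat\gamma(A)\prod_{l\in A}z_l\cdot D_Au .
\]
The operators $z_l\partial_l$ commute with multiplication of $z$ by a codeword, and the terms with $i\in A$ vanish. So $\Gamma u$ is $i$-odd.

Substituting $z_l=\theta+\sigma\xi_l$, we find that the coefficient of $\xi_E$ in $\Gamma u$ is
\[
\sum_{B\subseteq E,\ |B|\le d}(\sigma/\theta)^{|B|}\sum_{A'\cap E=\emptyset,\ |A'|=d-|B|}\hat\gamma(B\cup A')\,\hat u(A'\cup E).
\]
The term $B=\emptyset$ gives $D_\gamma u$. Let $\eta^2=\max_l\sum_{A\ni l}\hat\gamma(A)^2$, so that $\eta\to0$. For $B\ne\emptyset$, the inner sum is at most $\eta\,(\sum_{A'}\hat u(A'\cup E)^2)^{1/2}$ in absolute value, by Cauchy--Schwarz. Summing over $E$, we get
\[
\|\Gamma u^{=k}-D_\gamma u^{=k}\|\le K_{d,\theta}\,\eta\,k^{2d}\,\|u^{=k}\|,\qquad\|D_\gamma u^{=k}\|\le k^{d/2}\,\|\gamma\|\,\|u^{=k}\| .
\]
Since $u$ is smooth, the first bound gives $\|\Gamma u-D_\gamma u\|\to0$. The function $\Gamma u^{=k}$ has degrees between $k-d$ and $k$, so the two bounds also show that $\Gamma u$ is smooth. \qed

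\subsection*{Proofs of Corollaries~\ref{bms} and~\ref{ent}}

Assume (\ref{new}). The proof of Theorem~\ref{main} shows that $\E m^2\to1$ at all noise levels $t\le p$. Hence $b(t)=L(t)$ for these $t$, and by (\ref{area}), $\frac1nH(ZC)\to h(p)\ln2$. If $Y$ is the output of $\mathrm{BSC}(p)$, then
\[
H(Y)=\ln|C|+H(ZC),\qquad H(X\mid Y)=H(Z)-H(ZC)=o(n).
\]

For Corollary~\ref{ent}, take $\delta<1$ and define $p^*$ by $h(p^*)=(1-\delta)(1-R)$. If $R$ is close enough to $1$, then (\ref{new}) holds for all $p\le p^*$, and for these $p$ the claim follows from the above. For $p>p^*$ it follows because $H(ZC)$ is non-decreasing in $p$.

For Corollary~\ref{bms}, let $W$ be the channel, and now let $Y$ be its output. By quantizing, we may assume that the output alphabet is finite. Erase each output symbol independently with probability $\delta>0$, chosen so that the resulting channel $W'$ has capacity exactly $1-h(p)$. Call the result $Y'$.

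By \cite{GNSW}, among binary-input symmetric channels of a given capacity, the BSC has the smallest mutual information for every input distribution. Replacing the channels one coordinate at a time and using the chain rule, we see that $H(X\mid Y')$ is at most the corresponding entropy for $\mathrm{BSC}(p)$. So it is $o(n)$.

Let $Y_{\sim i}$ denote all outputs but the $i$-th. The channel is memoryless, so $I(X_i;Y_i\mid Y_S)\ge I(X_i;Y_i\mid Y_{\sim i})$ for every set $S$ not containing $i$. Applying the chain rule to the erased coordinates,
\[
H(X\mid Y')~\ge~I(X;Y\mid Y')~\ge~\delta n\cdot I(X_1;Y_1\mid Y_{\sim1}).
\]
Thus $I(X_1;Y_1\mid Y_{\sim1})\to0$. By concavity, an input with probabilities $x\le\frac12$ and $1-x$ has mutual information over $W$ at least $2x$ times the capacity of $W$. So the probability of error in guessing $X_1$ from $Y_{\sim1}$ tends to $0$. \qed

\end{document}
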